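\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}[theorem]{Algorithm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\din}{\delta_{\mathrm{in}}}
\newcommand{\dout}{\delta_{\mathrm{out}}}
\newcommand{\ddec}{\delta_{\mathrm{dec}}}

\title{List Decodable Quantum LDPC Codes via Spectral Clustering}
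\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bergamaschi, Jeronimo, Mittal, Srivastava and Tulsiani proved that there are explicit quantum LDPC codes, close to the quantum Singleton bound, which can be list decoded up to the Johnson bound in polynomial time. We give a short and elementary proof of their theorem, and of the general reduction behind it, with the same rate, distance, alphabet size and expansion requirement.

The decoder uses one singular value decomposition to cluster the coordinates of an outer code into a constant number of cells. It then unique decodes every word that is constant on the cells. The argument needs no semidefinite programming, no regularity lemma and no list decoding of the inner code. The decoder is deterministic and reaches the Johnson radius with no slack, and the exponent of its running time is an absolute constant.
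\end{abstract}

\tableofcontents

\section{Introduction}

A quantum CSS code is a pair of linear codes $\cC_X,\cC_Z$ with $\cC_Z^\perp\subseteq\cC_X$. It is a quantum low-density parity-check (QLDPC) code if both are defined by sparse checks. QLDPC codes of constant rate and relative distance were first obtained by Panteleev and Kalachev~\cite{PK22}, and such codes can now be unique decoded efficiently from a small constant fraction of errors~\cite{LZ23}. Bergamaschi, Golowich and Gunn~\cite{BGG24} adapted the amplification of Alon, Edmonds and Luby (AEL)~\cite{AEL95} to quantum codes. At rate $\rho$, this brings the distance $\delta$ arbitrarily close to the quantum Singleton bound $(1-\rho)/2$.

\paragraph{Decoding beyond half the distance.}
Past radius $\delta/2$ a decoder has to return a list, which for a CSS code is a list of cosets of $\cC_Z^\perp$ (and of $\cC_X^\perp$). Bergamaschi, Jeronimo, Mittal, Srivastava and Tulsiani~\cite{BJMST24} showed how to compute such a list for quantum AEL codes up to the \emph{Johnson bound} $\cJ(\delta)=1-\sqrt{1-\delta}$. Their proof goes through the Sum-of-Squares (SoS) hierarchy. The later decoder of Gay, Jeronimo and Shukul~\cite{GJS26} goes through an algorithmic regularity lemma for sparse graphs. We show that elementary linear algebra is enough.

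\subsection{Our Results}

We give a new proof of the main theorem of~\cite{BJMST24}, in a slightly stronger form.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:intro}
For every $\rho\in(0,1)$ and $\eps\in(0,1/2)$, there is an explicit family of QLDPC codes of rate at least $\rho$ and distance at least $\delta=\frac{1-\rho-\eps}{2}$, over an alphabet of size $2^{O(\eps^{-6}\log(1/\eps))}$, that can be list decoded from radius $\cJ(\delta)$ in deterministic time $O_\eps(n^{O(1)})$.
\end{theorem}

In~\cite{BJMST24} the radius is $\cJ(\delta)-\eps_2$ and the time is $n^{O_\eps(1/\eps_2^4)}$, for any $\eps_2>0$. Their theorem comes from a reduction that applies to every quantum AEL code, and we recover this as well.

\begin{theorem}[Informal version of Theorem~\ref{thm:ael}]\label{thm:introael}
Apply AEL amplification with a $\lambda$-spectral expander, any inner CSS code of distance $\din$, and an outer code that is unique decodable from radius $\ddec$. The resulting code can be list decoded from radius $\cJ(\din-\lambda/\ddec)$ in polynomial time, with a constant number of calls to the outer decoder.
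\end{theorem}

\subsection{Technical Overview}

An AEL codeword $h$ is written on the edges of a bipartite expander $(L,R,E)$. Each left vertex $\ell$ sees an inner codeword $h_\ell$, which encodes one symbol of an outer codeword. Errors are counted on the right. Given a received word $g$, let $A\subseteq R$ be the unknown set of right vertices at which $g$ and $h$ agree. A left vertex could recover its symbol by erasure decoding if it knew which of its edges go to $A$. We show that much less information suffices.

\begin{description}
\item[Local separation.] The symbol at $\ell$ is robustly determined by $g_\ell$ and some linear measurements of $\one_A$ on the neighbors of $\ell$ (Lemma~\ref{lem:local}). The usual proof of the Johnson bound shows that these measurements have total squared norm at most $1$. There is one measurement per coset, so inner stabilizers of low weight need no special care.

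\item[Low rank.] Together, the measurements form a matrix $F$ that depends only on $g$ and is supported on the edges of the expander. For any such matrix, all the vectors $F\one_A$ lie near a single subspace of constant dimension (Lemma~\ref{lem:rank}).
\end{description}

A basis of this subspace maps the left vertices to points in constant dimension. We put two vertices in the same cell if they have the same local view $g_\ell$ and their points fall in the same small cube. Whatever $A$ is, two typical vertices of a cell then have nearly equal measurements, and so carry the same symbol. It remains to guess one symbol per cell and call the outer decoder.

\subsection{Related work}

We use the codes of~\cite{BGG24}, with parameters chosen as in~\cite{BJMST24}. The facts in Section~\ref{sec:ael} are known from these papers, and we reprove them for completeness. The decoder of~\cite{BJMST24} builds on~\cite{JST23}. It combines an SoS proof of distance, a covering lemma for pseudocodewords and correlation rounding. From this line of work we keep one device, the point of minimum norm in a convex hull, which underlies the covering lemmas of~\cite{AJQST20,JST23}. We need it only for the inner code.

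\paragraph{Regularity-based decoders.}
Closest to our argument are the decoders of Srivastava and Tulsiani~\cite{ST25} and Jeronimo and Singh~\cite{JS25}, and their quantum extension~\cite{GJS26}. The plan of enumerating words that are constant on the cells of a bounded partition is theirs. They list decode the inner code, apply an algorithmic weak regularity lemma (itself based on approximating the cut norm) to the resulting agreement graphs, and finish with a rigidity argument. Our contribution is a direct construction and analysis of a suitable partition.

Those works reach capacity in randomized near-linear time, which we do not claim. They also assume more. For slack $\eps$ and inner list size $K$, \cite{ST25} requires $\lambda\le(\eps\ddec/(200K))^2$, while \cite{GJS26} requires $\lambda<\eps^6/(2^{33}K^2)$ and an inner code without low-weight stabilizers. As stated, they therefore do not give Theorem~\ref{thm:introael}.

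\paragraph{Threshold rank.}
Lemma~\ref{lem:rank} is a weighted, rectangular variant of the bound of Anderson, Hopkins, Rajaraman and Steurer~\cite{AHRS25} on the threshold rank of label-extended graphs. The squaring trick in its proof is due to Barak, Raghavendra and Steurer~\cite{BRS11}; see also~\cite{BHSV25}. Searching the top eigenspace is familiar from Unique Games~\cite{Kol10}, and partitioning by the values of singular vectors is familiar from spectral proofs of regularity~\cite{FK99,Sze11}. Spectral partitioning was already used for list decoding by Guruswami and Indyk~\cite{GI03}, for codes of low rate.

\paragraph{Discussion and Open Problems.}
The number of words we enumerate does not depend on $n$, but it is triply exponential in the bit length of the inner code. For a fixed slack, the randomized decoder of~\cite{BJMST24} outputs a much shorter list. It would be interesting to find an equally simple argument with moderate constants.

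\paragraph{Outline.}
Sections~\ref{sec:prelims} and~\ref{sec:ael} set up the codes. Section~\ref{sec:cluster} proves the two lemmas above, and Section~\ref{sec:decoding} combines them and chooses parameters. Theorem~\ref{thm:introael} is proved from scratch. To instantiate it we quote two results, the existence of explicit expanders~\cite{Alo21} and of unique decodable QLDPC codes~\cite{LZ23}.

\section{Preliminaries}\label{sec:prelims}

Unless stated otherwise, real vectors carry the Euclidean norm and inner product, and matrices carry the Frobenius norm and inner product. We write $\sigma_k(M)$ for the $k$-th largest singular value of $M$, $\Delta$ for fractional Hamming distance, and $t_+$ for $\max(t,0)$. Expectations over finite sets are uniform.

\subsection{Quantum CSS codes and list decoding}

\begin{definition}[CSS codes]
A CSS code $\cC$ of length $n$ over $\Sigma=\F_q^b$ is a pair of $\F_q$-subspaces $\cC_X,\cC_Z\subseteq\Sigma^n$ with $\cC_Z^\perp\subseteq\cC_X$, where duals refer to the dot product on $\F_q^{bn}$. Its \emph{logical dimension} is $m=\dim(\cC_X/\cC_Z^\perp)$ and its \emph{rate} is $m/(bn)$. Its \emph{distance} is the least fraction of nonzero symbols in a word of $(\cC_X\setminus\cC_Z^\perp)\cup(\cC_Z\setminus\cC_X^\perp)$.
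\end{definition}

A family is \emph{LDPC} if $\cC_X^\perp$ and $\cC_Z^\perp$ are row spaces of matrices with $O(1)$ nonzero entries in each row and column. It is \emph{explicit} if these matrices can be computed in deterministic polynomial time. Everything below is symmetric in $X$ and $Z$. Decoders are required for both sides, and we describe only the $X$ side.

\begin{definition}[Decoding]
A \emph{list decoder} for radius $\tau$ takes $g\in\Sigma^n$ and outputs a list of cosets in $\cC_X/\cC_Z^\perp$. The list must include $h+\cC_Z^\perp$ for every $h\in\cC_X$ with $\Delta(g,h)\le\tau$. A \emph{unique decoder} is a list decoder that outputs at most one coset.
\end{definition}

A code with a unique decoder for radius $\tau$ has distance greater than $\tau$, as one sees by taking $g=0$.

Decoding from a syndrome is an equivalent task. Given a syndrome, find any $g$ with that syndrome by Gaussian elimination. The errors with the same syndrome are the words $g-h$ for $h\in\cC_X$, and $g-h$ has weight $\Delta(g,h)$. So subtraction from $g$ turns a list of codeword cosets into a list of error cosets, and conversely. The list for a general error is the product of the $X$ and $Z$ lists.

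\subsection{Expander Graphs}

Let $G=(L,R,E)$ be a $d$-regular bipartite graph with $|L|=|R|=n$, and let $P$ be its biadjacency matrix divided by $d$. For $0<\lambda\le1$, we call $G$ an \emph{$(n,d,\lambda)$-expander} if $\sigma_2(P)\le\lambda$. Equivalently, $P-\frac1n\one\one^\top$ has operator norm at most $\lambda$.

We use two immediate consequences. If $A\subseteq R$ has density $\alpha$, and $\mu_\ell=(P\one_A)_\ell$ is the fraction of edges at $\ell\in L$ that end in $A$, then
\begin{equation}\label{eq:var}
\E_\ell\,\mu_\ell=\alpha\qquad\text{and}\qquad \E_\ell(\mu_\ell-\alpha)^2\le\lambda^2\alpha(1-\alpha).
\end{equation}
For vectors $X_\ell,Y_r$ in a Euclidean space, applying the norm bound in each coordinate and then Cauchy--Schwarz gives
\begin{equation}\label{eq:eml}
\frac1d\sum_{(\ell,r)\in E}\langle X_\ell,Y_r\rangle\le\frac1n\sum_{\ell\in L,\,r\in R}\langle X_\ell,Y_r\rangle+\lambda\Big(\sum_\ell\|X_\ell\|^2\Big)^{1/2}\Big(\sum_r\|Y_r\|^2\Big)^{1/2}.
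\end{equation}
Double covers of Alon's graphs give expanders of all large sizes.

\begin{theorem}[{\cite[Theorem 1.3]{Alo21}}]\label{thm:alon}
For every fixed even $d\ge10$ and all sufficiently large $n$, an $(n,d,3/\sqrt d)$-expander can be constructed in deterministic polynomial time.
\end{theorem}

\section{Concatenated Codes and AEL Amplification}\label{sec:ael}

Fix an \emph{inner} CSS code $\cC$ of constant length $d$ over $\Sigma$, with logical dimension $m$ and distance $\din$. Put $\Gamma=\F_q^m$. Let $\cD$ be an \emph{outer} CSS code over $\Gamma$ of distance $\dout$, whose $n$ coordinates are indexed by a set $L$.

\subsection{Concatenation of CSS Codes}

The dot product induces a nondegenerate pairing of $\cC_X/\cC_Z^\perp$ with $\cC_Z/\cC_X^\perp$. Taking coordinates in dual bases gives linear surjections $\psi_X:\cC_X\to\Gamma$ and $\psi_Z:\cC_Z\to\Gamma$, with kernels $\cC_Z^\perp$ and $\cC_X^\perp$, such that $c\cdot c'=\psi_X(c)\cdot\psi_Z(c')$. We apply these maps block by block, and define the concatenated code $\cF$ by
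\[
\cF_X=\{h\in(\cC_X)^L:\psi_X(h)\in\cD_X\},\qquad \cF_Z=\{h\in(\cC_Z)^L:\psi_Z(h)\in\cD_Z\}.
\]

\begin{proposition}\label{prop:concat}
The pair $\cF$ is a CSS code, and $\psi_X$ induces an isomorphism $\cF_X/\cF_Z^\perp\cong\cD_X/\cD_Z^\perp$. The rate of $\cF$ is the product of the rates of $\cC$ and $\cD$. If $\cD$ is explicit and LDPC, then so is $\cF$.
\end{proposition}

\begin{proof}
Since $\cF_Z\supseteq(\cC_X^\perp)^L$, we have $\cF_Z^\perp\subseteq(\cC_X)^L$. For $h\in(\cC_X)^L$ and $h'\in\cF_Z$ we have $h\cdot h'=\psi_X(h)\cdot\psi_Z(h')$, and $\psi_Z(h')$ ranges over all of $\cD_Z$. Therefore
\[
\cF_Z^\perp=\{h\in(\cC_X)^L:\psi_X(h)\in\cD_Z^\perp\}\subseteq\cF_X,
\]
which gives the isomorphism and the rate. To span $\cF_Z^\perp$ sparsely, take a basis of $\cC_Z^\perp$ in each block. Add a preimage of each sparse generator of $\cD_Z^\perp$, chosen to vanish on the blocks where the generator does.
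\end{proof}

\subsection{AEL Amplification}

Let $G=(L,R,E)$ be an $(n,d,\lambda)$-expander, with the edges at each vertex numbered by $[d]$. Writing the block $h_\ell$ on the edges at $\ell$ identifies $(\Sigma^d)^L$ with $\Sigma^E$. The \emph{AEL code} is $\cF$ regarded as a code of length $n$ over $\Sigma^d$, whose symbols are the restrictions $h_r$ to the edges at each $r\in R$. This only regroups coordinates, so Proposition~\ref{prop:concat} still applies. The metric becomes $\Delta_R(g,h)=\Pr_r[g_r\ne h_r]$.

\begin{proposition}[AEL distance]\label{prop:dist}
The AEL code has distance at least $\din-\lambda/\sqrt{\dout}\ge\din-\lambda/\dout$.
\end{proposition}

\begin{proof}
Let $h\in\cF_X\setminus\cF_Z^\perp$, and let $A=\{r:h_r\neq0\}$ have density $\alpha$. By Proposition~\ref{prop:concat}, $\psi_X(h_\ell)\ne0$ for at least a $\dout$ fraction of the vertices $\ell$. Each of them has $\mu_\ell\ge\din$. So \eqref{eq:var} gives $\dout\,(\din-\alpha)_+^2\le\lambda^2$.
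\end{proof}

\section{Spectral Clustering}\label{sec:cluster}

This section proves the two lemmas behind the decoder. The first concerns only the inner code, and the second only the graph.

\subsection{Local Separation}

Put $\beta=1-\din$. For $T\subseteq[d]$ and a vector-valued function $f$ on $[d]$, write $\mu(T)=|T|/d$ and $f[T]=\frac1d\sum_{i\in T}f(i)$. Given $z\in\Sigma^d$, say that $T$ \emph{fits} the symbol $\gamma\in\Gamma$ if some $c\in\cC_X$ with $\psi_X(c)=\gamma$ agrees with $z$ on $T$.

\begin{lemma}[Local separation]\label{lem:local}
For every $z\in\Sigma^d$ there is a function $f=f^z:[d]\to\R^\Gamma$, with $\E_i f(i)=0$ and $\E_i\|f(i)\|^2\le1$, such that whenever $T$ fits $\gamma$ and $T'$ fits $\gamma'\neq\gamma$,
\[
\tfrac12\big\|f[T]-f[T']\big\|^2\ \ge\ \min\{\mu(T),\mu(T')\}^2-\beta .
\]
\end{lemma}

\begin{proof}
In this proof, real functions on $[d]$ carry the inner product $\langle u,v\rangle=\E_i\,u(i)v(i)$ and its norm. The inequality is trivial unless both sets satisfy $\mu(T)^2>\beta$, so we consider only such sets. For these, put
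\[
s_T=\sqrt{\mu(T)^2-\beta},\qquad u_T=\frac{\one_T-\mu(T)}{s_T}.
\]
Suppose that $T$ and $T'$ fit different symbols. The two inner codewords differ by an element of $\cC_X\setminus\cC_Z^\perp$ that vanishes on $T\cap T'$, so $\mu(T\cap T')\le\beta$. By Cauchy--Schwarz, $s_Ts_{T'}+\beta\le\mu(T)\mu(T')$. Hence
\begin{equation}\label{eq:obtuse}
\langle u_T,u_{T'}\rangle=\frac{\mu(T\cap T')-\mu(T)\mu(T')}{s_Ts_{T'}}\le-1 .
\end{equation}

Let $p_\gamma$ be the point of least norm in $H_\gamma=\operatorname{conv}\{u_T:T\text{ fits }\gamma\}$. Then $\langle p_\gamma,u\rangle\ge\|p_\gamma\|^2$ for $u\in H_\gamma$, by minimality. Also $\langle p_\gamma,u\rangle\le-1$ for $u\in H_{\gamma'}$ with $\gamma'\ne\gamma$, by \eqref{eq:obtuse}. Define the coordinates of $f$ by
\[
f_\gamma=\pi_\gamma\,p_\gamma,\qquad\text{where}\quad\pi_\gamma=\frac1{1+\|p_\gamma\|^2},
\]
and take $f_\gamma=0$ and $\pi_\gamma=0$ if $H_\gamma$ is empty. Each $f_\gamma$ has mean zero, and $\|f_\gamma\|^2=\pi_\gamma-\pi_\gamma^2$. With $\Pi=\sum_\gamma\pi_\gamma$, we have
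\[
0\le\Big\|\sum_\gamma f_\gamma\Big\|^2\le\sum_\gamma(\pi_\gamma-\pi_\gamma^2)-\sum_{\gamma\ne\gamma'}\pi_\gamma\pi_{\gamma'}=\Pi-\Pi^2 .
\]
So $\Pi\le1$, and $\E_i\|f(i)\|^2=\sum_\gamma\|f_\gamma\|^2\le1$.

Finally, let $T$ fit $\gamma$ and let $T'$ fit $\gamma'\ne\gamma$. The coordinate $\gamma$ of $f[T]-f[T']$ is
\[
s_T\langle f_\gamma,u_T\rangle-s_{T'}\langle f_\gamma,u_{T'}\rangle\ \ge\ s_T(1-\pi_\gamma)+s_{T'}\pi_\gamma\ \ge\ \min\{s_T,s_{T'}\}.
\]
By symmetry, the coordinate $\gamma'$ is at most $-\min\{s_T,s_{T'}\}$. Adding the two squares proves the lemma.
\end{proof}

\subsection{Low Rank and Clustering}

Suppose that each edge $e$ of an $(n,d,\lambda)$-expander carries a vector $f_e\in\R^K$, and that $\frac1d\sum_{e\ni\ell}\|f_e\|^2\le1$ for every $\ell\in L$. Define the linear map $F:\R^R\to(\R^K)^L$ by
\[
(Fx)_\ell=\frac1d\sum_{e=(\ell,r)\in E}x_r\,f_e .
\]
The vectors may be unevenly spread over the right vertices, so we rescale the columns of $F$. Let $w_r=\big(\frac1d\sum_{e\ni r}\|f_e\|^2\big)^{1/4}$, and let $M$ be $F$ with column $r$ divided by $w_r$. Here and in the next proof, a denominator vanishes only when its numerator does, and such fractions are read as $0$.

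\begin{lemma}[Low rank]\label{lem:rank}
Let $1\le k\le n$, and let the columns of $U$ be the top $k$ left singular vectors of $M$. Then for every $x\in[-1,1]^R$,
\[
\|Fx-UU^\top Fx\|^2\le(\lambda+1/k)\,n .
\]
\end{lemma}

\begin{proof}
We have $Fx=Mx'$ with $x'_r=w_rx_r$. Since $\sum_rw_r^4\le n$, also $\|x'\|^2\le\sum_rw_r^2\le n$. So it suffices to prove that $\sigma_k(M)^2\le\lambda+1/k$.

Let the columns of $V$ be the matching right singular vectors. Write $U_\ell\in\R^{K\times k}$ for the block of $U$ at $\ell$, and $v_r\in\R^k$ for the row of $V$ at $r$. Put $a_\ell=\|U_\ell\|$ and $a_r=\|v_r\|$. Orthonormality says that $\sum_\ell U_\ell^\top U_\ell=\sum_rv_rv_r^\top=I_k$, so
\begin{equation}\label{eq:iso}
\sum_\ell a_\ell^2=\sum_ra_r^2=k,\qquad\sum_r\|U_\ell v_r\|^2=a_\ell^2,\qquad\sum_\ell\|U_\ell v_r\|^2=a_r^2 .
\end{equation}
Summing over edges $e=(\ell,r)$ and using Cauchy--Schwarz,
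\[
k\,\sigma_k(M)\le\operatorname{tr}(U^\top MV)=\frac1d\sum_e\frac{\langle f_e,U_\ell v_r\rangle}{w_r}
\le\Big(\underbrace{\frac1d\sum_e\|f_e\|^2\,\frac{a_\ell a_r}{w_r^2}}_{S_1}\Big)^{1/2}
\Big(\underbrace{\frac1d\sum_e\frac{\|U_\ell v_r\|^2}{a_\ell a_r}}_{S_2}\Big)^{1/2}.
\]
By AM--GM, $S_1\le\frac1{2d}\sum_e\|f_e\|^2\,(a_\ell^2+a_r^2/w_r^4)\le k$.

The summand in $S_2$ is the inner product of the matrices $X_\ell=U_\ell^\top U_\ell/a_\ell$ and $Y_r=v_rv_r^\top/a_r$, whose norms are at most $a_\ell$ and $a_r$. So \eqref{eq:eml}, AM--GM and \eqref{eq:iso} give
\[
S_2\le\frac1{2n}\sum_{\ell\in L,\,r\in R}\|U_\ell v_r\|^2\Big(\frac1{a_\ell^2}+\frac1{a_r^2}\Big)+\lambda k\le1+\lambda k .
\]
Thus $k^2\sigma_k(M)^2\le k(1+\lambda k)$.
\end{proof}

Rounding the blocks $U_\ell$ to a grid turns the subspace into a partition.

\begin{corollary}[Clustering]\label{cor:cluster}
In polynomial time, one can partition $L$ into $O_{K,\lambda}(1)$ cells with the following property. For every $x\in[-1,1]^R$ there is a $\phi:L\to\R^K$, constant on each cell, such that $\E_\ell\|(Fx)_\ell-\phi_\ell\|^2\le4\lambda/3$.
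\end{corollary}

\begin{proof}
Let $k=\lceil20/\lambda\rceil$. If $n<k$, use singletons. Otherwise take $U$ from Lemma~\ref{lem:rank}. The points $\sqrt n\,U_\ell\in\R^{K\times k}$ have mean squared norm $k$, so at most a $1/k$ fraction of them lie outside the ball of radius $k$. These vertices form one exceptional cell. Cover the ball by $O_{K,k}(1)$ disjoint grid cubes of diameter at most $1/k$, and group the other vertices by the cube that contains their point.

Given $x$, put $\theta=U^\top Fx$. We have $\|(Fx)_\ell\|\le1$ for every $\ell$, so $\|\theta\|\le\sqrt n$. Hence $\|U_\ell\theta-U_{\ell'}\theta\|\le1/k$ whenever $\ell,\ell'$ lie in the same ordinary cell. On each ordinary cell, let $\phi$ equal $U_{\ell'}\theta$ for one fixed member $\ell'$. On the exceptional cell, let $\phi=0$. By Lemma~\ref{lem:rank} and the triangle inequality,
\[
\E_\ell\|(Fx)_\ell-\phi_\ell\|^2\le\Big(\sqrt{\lambda+\tfrac1k}+\tfrac1k\Big)^2+\tfrac1k\le\lambda+\tfrac6k\le1.3\,\lambda .\qedhere
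\]
\end{proof}

\section{List Decoding Algorithm}\label{sec:decoding}

\subsection{Putting things together}

\begin{theorem}[List decoding AEL codes]\label{thm:ael}
Let $\cF$ be the AEL code built from an $(n,d,\lambda)$-expander, an inner CSS code over $\Sigma$ of distance $\din$, and an outer CSS code that can be unique decoded from radius $\ddec>0$ in time $\cT(n)$. Then $\cF$ can be list decoded from radius
\[
\cJ\Big(\din-\frac{\lambda}{\ddec}\Big)
\]
in time $O_{|\Sigma|,d}\big(n^{O(1)}+\cT(n)\big)$, with an output list of size $O_{|\Sigma|,d}(1)$. The reduction to the outer decoder is deterministic.
\end{theorem}

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\begin{algo}[List decoding]\label{alg}
\textbf{Input:} $g\in\Sigma^E$. \textbf{Output:} a list of cosets in $\cF_X/\cF_Z^\perp$.
\begin{enumerate}
\item For every $\ell\in L$ and $i\in[d]$, place the vector $f^{g_\ell}(i)\in\R^\Gamma$ of Lemma~\ref{lem:local} on the $i$-th edge at $\ell$.
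\item Compute the partition of Corollary~\ref{cor:cluster} for these vectors. Split each cell according to the value of $g_\ell\in\Sigma^d$.
\item For every $y\in\Gamma^L$ that is constant on each cell, run the outer decoder on $y$. If it returns a coset in $\cD_X/\cD_Z^\perp$, output the corresponding coset in $\cF_X/\cF_Z^\perp$.
\end{enumerate}
\end{algo}
\end{minipage}}
\end{center}

\begin{proof}
We use Algorithm~\ref{alg}. The number of cells is bounded in terms of $|\Sigma|$, $d$ and $1/\lambda$. The dependence on $\lambda$ can be dropped: either $n<2d$, or $1+n\lambda^2\ge\|P\|^2\ge n/d$ gives $\lambda^2\ge1/(2d)$. The bounds on time and list size follow.

Now fix $h\in\cF_X$ within the stated radius of $g$. Let $A=\{r:g_r=h_r\}$ have density $\alpha$. By the definition of $\cJ$,
\begin{equation}\label{eq:johnson}
\alpha^2-\beta\ge\lambda/\ddec .
\end{equation}
Let $T_\ell\subseteq[d]$ index the edges from $\ell$ to $A$. Then $T_\ell$ fits $\psi_X(h_\ell)$ with respect to $g_\ell$, and $\mu(T_\ell)=\mu_\ell$. Define
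\[
Q_\ell=f^{g_\ell}[T_\ell]\qquad\text{and}\qquad\xi_\ell=(\alpha^2-\mu_\ell^2)_+ .
\]
Choose $\ell$ uniformly from $L$, and then $\ell'$ uniformly from the cell of $\ell$. Then $\ell'$ is also uniform on $L$, and $g_\ell=g_{\ell'}$. Since $\min\{\mu_\ell,\mu_{\ell'}\}^2\ge\alpha^2-\xi_\ell-\xi_{\ell'}$, Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:key}
(\alpha^2-\beta)\cdot\one\{\psi_X(h_\ell)\ne\psi_X(h_{\ell'})\}\ \le\ \tfrac12\|Q_\ell-Q_{\ell'}\|^2+\xi_\ell+\xi_{\ell'} .
\end{equation}
We claim that each of the three terms on the right has expectation at most $\lambda/3$.

The functions $f^z$ have mean zero, so $Q=\frac12Fx$ for $x=2\cdot\one_A-\one$. Take $\phi$ from Corollary~\ref{cor:cluster} for this $x$; it remains constant on the refined cells. The expectation of the first term is the average variance of $Q$ within a cell, and a variance is at most the mean squared distance to any constant. Hence
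\[
\tfrac12\,\E\|Q_\ell-Q_{\ell'}\|^2\le\E_\ell\|Q_\ell-\tfrac12\phi_\ell\|^2\le\lambda/3 .
\]
For the other two terms, \eqref{eq:var} and $\alpha^3(1-\alpha)\le27/256<1/9$ give
\[
\E_\ell\,\xi_\ell\le2\alpha\,\E_\ell(\alpha-\mu_\ell)_+=\alpha\,\E_\ell|\alpha-\mu_\ell|\le\lambda\sqrt{\alpha^3(1-\alpha)}\le\lambda/3 .
\]

By \eqref{eq:johnson} and \eqref{eq:key}, we conclude that $\Pr[\psi_X(h_\ell)\ne\psi_X(h_{\ell'})]\le\ddec$. Pick a random vertex $\ell'$ in each cell and give the whole cell the symbol $\psi_X(h_{\ell'})$. The resulting word has expected distance at most $\ddec$ from $\psi_X(h)\in\cD_X$. So some $y$ tried in Step~3 is within $\ddec$ of $\psi_X(h)$. On this $y$ the outer decoder returns $\psi_X(h)+\cD_Z^\perp$, and by Proposition~\ref{prop:concat} the algorithm outputs $h+\cF_Z^\perp$.
\end{proof}

\begin{remark}[Precision]
Exact real arithmetic is not needed. The functions $f^z$ form a table of constant size, which can be stored to constant precision. Of $U$ we use only that its columns are orthonormal and that $(I-UU^\top)M$ has operator norm at most $\sqrt{\lambda+1/k}$. Both can be met up to inverse polynomial error in deterministic polynomial time, with no assumption on spectral gaps, for instance by Jacobi's method on $MM^\top$. The gap between $1.3\lambda$ and $4\lambda/3$ in Corollary~\ref{cor:cluster} absorbs these errors.
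\end{remark}

\subsection{Near-MDS QLDPC codes decodable up to the Johnson bound}

As in~\cite{BJMST24}, we use outer codes of rate $1-O(\eps)$ that are unique decodable from radius $\Omega(\eps^2)$.

\begin{proposition}[Outer codes]\label{prop:outer}
For every integer $b\ge14$ and every positive multiple $m$ of $b$, there is an explicit infinite family of QLDPC codes over $\F_2^m$, of rate at least $1-13/b$, that can be unique decoded from radius $1/(8b^2)$ in deterministic time $O_{m}(n^{O(1)})$.
\end{proposition}

A tradeoff of this form is quoted in~\cite{BJMST24} from the work of Leverrier and Z\'emor. Since~\cite{LZ23} expresses its radius through parameters other than the rate, Appendix~\ref{app:outer} derives the proposition from their qualitative result by standard concatenation.

\begin{theorem}[Near-MDS codes]\label{thm:main}
Let $0<\rho<1$ and $0<\eps<1/2$, and put $\delta=\frac{1-\rho-\eps}2$. There is an explicit infinite family of QLDPC codes such that:
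\begin{enumerate}[(i)]
\item the rate is at least $\rho$ and the distance is at least $\delta$;
\item the alphabet has size $2^{O(\eps^{-6}\log(1/\eps))}$;
\item the code of length $n$ can be list decoded from radius $\cJ(\delta)$ in deterministic time $O_\eps(n^{O(1)})$, with an output list of size $O_\eps(1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $\delta>0$, since otherwise the trivial code of rate $1$ works. Let $b$ be the least power of two with $b\ge26/\eps$, and set
\[
d=2^{10}b^6,\qquad\lambda=\frac3{\sqrt d},\qquad\ddec=\frac1{8b^2},\qquad\text{so that}\quad\frac\lambda\ddec=\frac3{4b}.
\]
Let $t$ be the least multiple of $b$ with $2t/d-1\ge\rho+\eps/2$. Then $d/2<t\le d$.

The inner code is a quantum Reed--Solomon code. Let $\mathrm{RS}_t$ consist of the evaluations on $\F_d$ of the polynomials of degree less than $t$. Its dual is $\mathrm{RS}_{d-t}\subseteq\mathrm{RS}_t$. Let $\cC_X$ be $\mathrm{RS}_t$ with its symbols written in a basis of $\F_d$ over $\F_2$, and let $\cC_Z$ be $\mathrm{RS}_t$ written in the trace-dual basis. The binary dot product is then the trace of the dot product over $\F_d$, so $\cC_Z^\perp$ is $\mathrm{RS}_{d-t}$ written in the first basis. Thus $\cC$ is a CSS code over $\Sigma=\F_2^{\log_2d}$, of rate $2t/d-1$ and distance $\din>1-t/d$. Its logical dimension $m=(2t-d)\log_2d$ is a multiple of $b$.

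Take the outer codes from Proposition~\ref{prop:outer} and the graphs from Theorem~\ref{thm:alon}. By Proposition~\ref{prop:concat}, the AEL codes are explicit and LDPC, with rate at least $(1-\eps/2)(\rho+\eps/2)\ge\rho$. Their alphabet has size $d^d$, which gives (ii). Finally,
\[
\din-\frac\lambda\ddec\ \ge\ \frac{1-\rho}2-\frac\eps4-\frac bd-\frac3{4b}\ \ge\ \frac{1-\rho}2-\frac\eps4-\frac1b\ \ge\ \delta .
\]
Since $\dout>\ddec$, Proposition~\ref{prop:dist} completes (i), and Theorem~\ref{thm:ael} gives (iii).
\end{proof}

\appendix

\section{Outer Codes}\label{app:outer}

We derive Proposition~\ref{prop:outer} from the following result. The argument is AEL unique decoding, as in~\cite{BGG24}, followed by a concatenation that reduces the alphabet.

\begin{theorem}[{\cite[Section 1 and Theorem 3]{LZ23}}]\label{thm:lz}
For every $\rho_0<1$ there are $\delta_0>0$ and an explicit infinite family of binary QLDPC codes, of rate at least $\rho_0$, that can be unique decoded from radius $\delta_0$ in deterministic time $O_{\rho_0}(n^{O(1)})$.
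\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:outer}]
By \emph{parallel copies} of a code we mean a direct sum of copies, with their $i$-th symbols merged into one symbol. This preserves the rate, the LDPC property and the decoding radius. So it suffices to treat $m=b$.

\emph{Inner codes.} For every $d\ge2$ there is a CSS code $\cC^{(d)}$ of length $d$ over $\F_2^b$, with logical dimension $(b-6)d$ and distance greater than $1/b$. To see this, choose a uniformly random nested pair $\cC_Z^\perp\subseteq\cC_X\subseteq\F_2^{bd}$ of dimensions $3d$ and $(b-3)d$. Each of $\cC_X,\cC_Z$ contains a given nonzero word with probability at most $2^{-3d}$. At most $2^{2d}$ words have weight at most $d/b$, so a union bound applies. For constant $d$, such a code is found by exhaustive search. If a word is within $1/(2b)$ of $c\in\cC_X$, then its nearest codeword is within $1/b$ of $c$, and so has the same image under $\psi_X$.

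\emph{Amplification.} Take $\cD_0$ and $\delta_0$ from Theorem~\ref{thm:lz} with $\rho_0=1-1/b$. Let $d_1=(b-6)j$, where $j$ is even and so large that $\lambda=3/\sqrt{d_1}$ satisfies $(4b\lambda)^2\le\delta_0$. Let $\cD_1$ be the AEL code built from $\cC^{(d_1)}$, parallel copies of $\cD_0$, and the graphs of Theorem~\ref{thm:alon}. Suppose that at most a $1/(4b)$ fraction of its symbols are corrupted. By \eqref{eq:var} and Chebyshev's inequality, at most a $\delta_0$ fraction of the left vertices see an error rate above $1/(2b)$. So decoding each block to its nearest codeword and calling the decoder of $\cD_0$ unique decodes $\cD_1$ from radius $1/(4b)$.

\emph{Alphabet reduction.} The symbols of $\cD_1$ have $bd_1$ bits, which is the logical dimension of $\cC^{(bj)}$. Concatenate these two codes, without regrouping, to get a code over $\F_2^b$. If the error rate is at most $1/(8b^2)$, then at most a $1/(4b)$ fraction of the blocks have an error rate above $1/(2b)$. So decoding each block and calling the decoder of $\cD_1$ succeeds. By Proposition~\ref{prop:concat}, the code is explicit and LDPC, and its rate is at least $(1-1/b)(1-6/b)^2\ge1-13/b$.
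\end{proof}

\end{document}
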